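\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\def\cx{{\mathcal X}}
\def\rn{{\mathbb R}^n}
\def\oz{\omega}
\def\tz{\theta}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\fz{\infty}
\def\one{{\mathbf 1}}
\def\fc{{\mathfrak c}}
\def\fb{{\mathfrak b}}
\def\ho{H_{\omega,L}({\mathcal X})}
\def\bmo{\mathrm{BMO}^M_{\rho,L}({\mathcal X})}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Orlicz-Hardy Spaces Associated with Self-Adjoint Operators:
Duality under Optimal Off-Diagonal Decay
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B35;
Secondary 42B30, 47A60.
\endgraf{\it Key words and phrases.} self-adjoint operator, off-diagonal
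estimate, Dini condition, Orlicz-Hardy space, molecule, dual, BMO.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}\small
{\bf Abstract.} Let $\cx$ be a doubling metric measure space, $L$ a nonnegative
self-adjoint operator in $L^2(\cx)$ and $\oz$ a concave function of positive
lower type. The duality between $\ho$ and $\bmo$, and the molecular and Poisson
area function characterizations of $\ho$, are proved without the Davies-Gaffney
estimate and without kernel bounds. The hypothesis is a Dini-type condition on
the $L^2$ off-diagonal decay of the heat semigroup, or of one of its time
derivatives. For slowly decaying bounds, this condition and the lower bound on
$M$ are shown to be necessary for the whole class of operators. For
$H^1_L(\cx)$, logarithmic decay is enough, but the classical Dini condition is
not. If the heat semigroup has polynomial decay of order $\delta$, the duality
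for $H^p_L(\cx)$ holds for all such operators exactly when
$M>\frac n2(\frac1p-\frac12)$ and $\delta>\min\{2,n(\frac1p-1)\}$, where $n$ is
the doubling exponent.
\end{minipage}
\end{center}

\section{Introduction}

Hardy spaces adapted to an operator $L$ have mainly been studied under two kinds
of hypotheses. The first is a pointwise Poisson bound for the heat kernel. Under
it, Duong and Yan \cite{dy} identified the dual of $H^1_L(\rn)$, and Yan
\cite{ya} treated $p$ close to $1$. The second is the Davies-Gaffney estimate
\begin{equation}\label{dg}
\|\one_{E_2}e^{-tL}\one_{E_1}\|_{L^2\to L^2}\le Ce^{-c\,d(E_1,E_2)^2/t},
\end{equation}
which needs no kernel but requires very fast decay. This approach is due to
Auscher, McIntosh and Russ \cite{amr}, Hofmann and Mayboroda \cite{hm} and
Hofmann et al \cite{hlmmy}; see also Duong and Li \cite{dl}.

The classical Orlicz-Hardy spaces and their duals were studied by Janson
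\cite{ja}, and versions adapted to operators with Poisson bounds appear in
\cite{jyz}. Jiang and Yang \cite{jy} considered a nonnegative self-adjoint $L$
satisfying \eqref{dg} on a space of doubling exponent $n$, and a concave $\oz$
of strictly lower type $p_\oz$. For $M>\frac n2(\frac1{p_\oz}-\frac12)$, they
proved that $(\ho)^*=\bmo$ and characterized $\ho$ by atoms, molecules and the
Poisson area function. Later extensions concern non-self-adjoint operators
\cite{lyy}, Musielak-Orlicz functions \cite{yy} and ball quasi-Banach function
spaces \cite{lyyy}; they all keep \eqref{dg}. Polynomial set-to-set bounds for
resolvents were used by Hyt\"onen, van Neerven and Portal \cite{hnp} when
$1<p<\fz$. Fractional powers were treated under kernel bounds by Bui, Cowling
and Duong \cite{bcd}.

In this paper, we determine how much decay the duality theorem of \cite{jy}
needs. Fix an integer $K\ge0$ and a nonincreasing sequence $\{\tz_j\}$. We only
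assume that, for balls $B$ of radius $t$, $\phi\in L^2(B)$ and $j\ge1$,
$$\|(t^2L)^Ke^{-t^2L}\phi\|_{L^2(\cx\setminus2^{j-1}B)}
\le C\tz_j\Big[\frac{\mu(B)}{\mu(2^jB)}\Big]^{1/2}\|\phi\|_{L^2(B)}.$$
Both Poisson bounds and \eqref{dg} imply estimates of this form. We prove the
duality under a condition on $(\tz,\oz,M)$, called Assumption (D) below. We also
show that this condition is necessary for the class of all such operators,
provided that $\tz$ decays at a rate slower than $4^{-j\max\{K,1\}}$. For
$\oz(t)=t^p$, it consists of $M>\frac n2(\frac1p-\frac12)$ together with
\begin{align}
&\sum_j2^{jn(1-p)}\tz_j^p<\fz&&\text{if }p<1,\label{c1}\\
&\sum_j\Big(\sum_{k\ge j}\tz_k^2\Big)^{1/2}<\fz&&\text{if }p=1,\ K\ge1,\label{c2}\\
&\sum_ss\Big(\sum_{j\ge2^s}\tz_j\Big)^2<\fz&&\text{if }p=1,\ K=0.\label{c3}
\end{align}
For instance, $\tz_j\sim j^{-a}$ satisfies \eqref{c2} exactly when $a>3/2$, and
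$\tz_j\sim j^{-1}(\log j)^{-a}$ satisfies \eqref{c3} exactly when $a>2$. So the
natural guess for $p=1$, namely $\sum_j\tz_j<\fz$, is false.

The operators may be nonlocal, so finite propagation speed is not available. We
replace it by a compactly supported functional calculus which loses no decay.
Building such a calculus from the group $e^{i\tau T}$ goes back to Dixmier
\cite{di}. Commutators with cutoff functions were used for related purposes by
Sj\"ostrand \cite{sj} and by Chen, Ouhabaz, Sikora and Yan \cite{cosy}. For
$K=0$, we add the dyadic splitting of the Rademacher-Menshov theorem, and the
matching example rests on the logarithmic growth of triangular truncation
\cite{kp}. The passage through tent spaces follows \cite{amr,jy}, and our test
functions are modelled on the atoms of Bernicot and Zhao \cite{bz}.

Section 2 contains the assumptions. In Section 3, we construct the functional
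calculus and prove localized square function estimates. In Section 4, we obtain
the characterizations of $\ho$ and the duality; see Theorems \ref{tmol} and
\ref{tdual} below. Section 5 proves the necessity of Assumption (D); see Theorem
\ref{tnec}. In Section 6, we derive \eqref{c1}--\eqref{c3} and settle all
polynomial rates for the heat semigroup; see Corollary \ref{cpol}.

We end with some conventions. We write $\mathbb N=\{1,2,\dots\}$ and
$\mathbb Z_+=\mathbb N\cup\{0\}$. The notation $a\ls b$ stands for $a\le Cb$,
with $C$ depending only on the fixed data, and $a\sim b$ for $a\ls b\ls a$. A
norm without subscript is an $L^2$ norm or an operator norm on $L^2$.

\section{Preliminaries}

This section fixes the hypotheses on the space, the operator and the Orlicz
function.

\subsection{Metric measure spaces}

Let $(\cx,d)$ be a metric space with a Borel regular measure $\mu$. Each ball
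$B=B(x_B,r_B)$ comes with a center and a radius, and $V(B)\equiv\mu(B)$. We
assume that, for some $n>0$,
\begin{equation}\label{doub}
0<V(\lambda B)\le C\lambda^nV(B)<\fz\qquad(\lambda\ge1).
\end{equation}
Put $U_0(B)\equiv B$, $C_0(B)\equiv\cx$ and, for $j\ge1$,
$U_j(B)\equiv2^jB\setminus2^{j-1}B$, $C_j(B)\equiv\cx\setminus2^{j-1}B$. Let
$$z_j(u)\equiv z_j^B(u)\equiv[V(2^jB)/V(B)]^{1/2}\|u\|_{L^2(C_j(B))}.$$
A {\it $t$-partition} of a Borel set $E$ is a partition into Borel sets
$E_\alpha\subset B_\alpha\equiv B(x_\alpha,t)$, where $\{x_\alpha\}$ is a
maximal $t$-separated subset of $E$. If $E=B$ and $r_B\ge t$, then
$\sum_\alpha V(B_\alpha)\sim V(B)$.

\begin{lem}\label{schur}
Let $S$ be bounded on $L^2(\cx)$ and $t>0$. Suppose that both $S$ and $S^*$
satisfy $V(2^iB)^{1/2}\|S\phi\|_{L^2(U_i(B))}\le a_iV(B)^{1/2}\|\phi\|$ for all
$i\ge0$, balls $B$ of radius $t$ and $\phi\in L^2(B)$. Then
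$\|S\|\ls\sum_ia_i$.
\end{lem}

\begin{proof}
Take a $t$-partition of $\cx$ and the norm
$\sum_\alpha V(B_\alpha)^{1/2}\|u\|_{L^2(E_\alpha)}$. If $u\in L^2(B)$ and
$r_B\ge t$, this norm is $\ls V(B)^{1/2}\|u\|$. Hence $S$ and $S^*$ have bound
$C\sum_ia_i$ for it, and so $S$ has the same bound for the dual norm. Complex
interpolation between these two norms gives the result.
\end{proof}

\subsection{Assumptions on the operator}

A {\it gauge} is a positive nonincreasing sequence $\tz=\{\tz_j\}_{j\ge0}$ such
that $\tz_j\ls2^{\gamma k}\tz_{j+k}$ for some $\gamma\ge0$ and all $j,k\ge0$. We
then say that $\tz$ has {\it order} $\gamma$. An operator $T$ is {\it local at
scale $t$} if $\|T\|\ls1$ and $z_j^B(T\phi)\ls\tz_j\|\phi\|$ for all $j\ge0$,
balls $B$ of radius $t$ and $\phi\in L^2(B)$. Fix a gauge $\tz$ and
$K\in\mathbb Z_+$.

\medskip\noindent{\bf Assumption (A).} $L$ is self-adjoint in $L^2(\cx)$ and
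$L\ge0$.

\medskip\noindent{\bf Assumption (B).} With
$h(\lambda)\equiv\lambda^Ke^{-\lambda}$, the operator $h(t^2L)$ is local at
scale $t$, uniformly in $t>0$.

\medskip
By \eqref{doub}, the estimate \eqref{dg} implies Assumption (B) with $K=0$ for
every gauge.

\subsection{Orlicz functions}

\noindent{\bf Assumption (C).} The function $\oz:[0,\fz)\to[0,\fz)$ is
continuous, strictly increasing and concave, and $\oz(st)\le t^p\oz(s)$ for some
$p>0$ and all $s>0$, $t\in(0,1)$.

\medskip
This is the class used in \cite{jy}. Such an $\oz$ is subadditive, and
$v\mapsto v\oz(s/v)$ is nondecreasing. Let $p_\oz^-\in(0,1]$ be the supremum of
the lower types of $\oz$, that is, of all $p$ with $\oz(st)\ls t^p\oz(s)$ for
$t\le1$. Set
$$\rho(t)\equiv\frac{t^{-1}}{\oz^{-1}(t^{-1})},\quad
w(B)\equiv\rho(V(B))V(B)^{1/2},\quad
\fc(B,a)\equiv V(B)\,\oz\big(aV(B)^{-1/2}\big).$$

If $K\ge1$, the only {\it envelope} of $\tz$ is the sequence
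$\tz_j^*\equiv(\sum_{k\ge j}\tz_k^2)^{1/2}$. If $K=0$, the {\it envelopes} are
the sequences
$$\Theta_j[b]\equiv\Big(\sum_{s\ge0}(s+1)^2b_s^2\,\tz_{j+2^s}^2\Big)^{1/2},
\qquad b_s\ge0,\quad\|b\|_{\ell^2}\le1.$$
In both cases, $\tz$ is bounded by a multiple of an envelope.

\medskip\noindent{\bf Assumption (D).} Uniformly in $s>0$ and in the envelopes
$\Theta$,
\begin{equation}\label{dini}
\sum_{j\ge0}2^{jn}\oz(2^{-jn}\Theta_js)\ls\oz(s),
\end{equation}
and $M\in\mathbb N$ satisfies
\begin{equation}\label{M}
M>\frac n2\Big(\frac1{p_\oz^-}-\frac12\Big).
\end{equation}

By concavity, \eqref{dini} implies $\sup_\Theta\sum_j\Theta_j<\fz$, and hence
$\sum_j\tz_j<\fz$.

\begin{lem}\label{cost}
{\rm(i)} $\fc(B,1/w(B))=1$, and $\sum_i\fc(B_i,a_i)\ls1$ implies
$\sum_iw(B_i)a_i\ls1$.

{\rm(ii)} Under \eqref{M}, there is $\kappa>0$ such that
$\fc(2^lB,4^{-Ml}a)\ls2^{-\kappa l}\fc(B,a)$ for $l\ge0$.

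{\rm(iii)} Under \eqref{dini},
$\sum_j\fc(2^jB,\Theta_j[V(B)/V(2^jB)]^{1/2}a)\ls\fc(B,a)$ for all envelopes
$\Theta$.
\end{lem}

\begin{proof}
With $V=V(B)$, we have $\fc(B,x/w(B))=V\oz(x\oz^{-1}(1/V))$. This equals $1$ at
$x=1$ and is at least $x$ for $x\le1$. By the lower type, dividing all $a_i$ by
a constant makes $\sum_i\fc(B_i,a_i)\le1$, and (i) follows. For $p<p_\oz^-$, the
left side in (ii) is $\ls4^{-Mlp}2^{ln(1-p/2)}\fc(B,a)$; take $p$ close to
$p_\oz^-$. The $j$th term in (iii) is $Vv\,\oz(\Theta_js/v)$, where
$s=aV^{-1/2}$ and $v=V(2^jB)/V\ls2^{jn}$, and it is nondecreasing in $v$.
\end{proof}

\section{Functional calculus and square function estimates}

Assumptions (A)--(D) are in force in Sections 3 and 4. Put
$\eta_j\equiv\sum_{i\ge0}2^{-i}\tz_{(j-i)_+}$. This sequence is nonincreasing
and summable, and $\tz_j\le\eta_j\le2\eta_{j+1}$. Given a ball $B$ and $j\ge3$,
let
$$\chi_j(x)\equiv\min\{1,(2^{2-j}d(x,x_B)/r_B-1)_+\},$$
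so that $\one_{C_j(B)}\le\chi_j\le\one_{C_{j-1}(B)}$.

\begin{lem}\label{loc}
Let $T$ be local at scale $t$, $k\in\mathbb Z_+$, $r_B\ge2^kt$ and
$u\in L^2(\cx)$.

{\rm(i)} If $\phi\in L^2(B)$ and $j\ge2$, then
$z_j(T\phi)\ls\tz_{j+k}\|\phi\|$.

{\rm(ii)} If $j\ge1$, then $z_j(Tu)\ls z_{j-1}(u)+\tz_j\sum_{i<j}z_i(u)$.

{\rm(iii)} If $T$ is self-adjoint and $j\ge3$, then
$$[V(2^jB)/V(B)]^{1/2}\|[\chi_j,T]u\|
\ls\eta_{j+k}z_{j-2}(u)+\tz_{j+k}\sum_{i<j}z_i(u).$$
\end{lem}

\begin{proof}
By monotonicity, we may assume $r_B<2^{k+1}t$. For a $t$-partition of $B$, we
have $C_j(B)\subset C_{j+k-1}(B_\alpha)$ and
$V(2^{j+k-1}B_\alpha)\sim V(2^jB)$. Thus
$$z_j(T\phi)\ls\tz_{j+k}\sum_\alpha[V(B_\alpha)/V(B)]^{1/2}
\|\phi\|_{L^2(E_\alpha)}\ls\tz_{j+k}\|\phi\|,$$
which is (i). Applied to $2^iB$, it gives
\begin{equation}\label{ann}
z_j(T(u\one_{U_i(B)}))\ls\tz_{j+k}z_i(u)\qquad(i\le j-2).
\end{equation}
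Using $\|T\|\ls1$ on $u\one_{C_{j-1}(B)}$, we obtain (ii).

In (iii), the parts $u\one_{U_i(B)}$ with $i\le j-3$ are covered by \eqref{ann}.
It remains to show that $\|[\chi,T]\|\ls\eta_{j+k}$, where $\chi=1-\chi_j$. With
$E=2^jB$, write
$$[\chi,T]=S+\chi T\one_{\cx\setminus E}-\one_{\cx\setminus E}T\chi,
\qquad S\equiv\one_E[\chi,T]\one_E=-S^*.$$
The last two terms have norm $\ls\tz_{j+k}$, by (i) for $2^{j-1}B$. Let $B'$
have radius $t$. We may replace $\chi$ in $S$ by $\chi-\chi(x_{B'})$, which is
$O(2^{i-j-k})$ on $2^iB'$. Also, $E\subset2^{j+k+3}B'$ if $B'$ meets $E$. So
Lemma \ref{schur} gives
$\|S\|\ls\sum_{i\le j+k+3}2^{i-j-k}\tz_i\ls\eta_{j+k}$.
\end{proof}

\begin{lem}\label{group}
Let $T$ be self-adjoint and local at a scale $t\le r_B$. If $z_j(u)\le\tz_j$ for
all $j$, then $z_j(e^{i\tau T}u)\le Ce^{C\sqrt{|\tau|}}\tz_j$ for all $j$ and
$\tau\in\mathbb R$.
\end{lem}

\begin{proof}
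Let $u_\tau=e^{i\tau T}u$. Since
$\partial_\tau(\chi_ju_\tau)=iT\chi_ju_\tau+i[\chi_j,T]u_\tau$, Duhamel's
formula gives
$$\|\chi_ju_\tau\|\le\|\chi_ju\|
+\Big|\int_0^\tau\|[\chi_j,T]u_\sigma\|\,d\sigma\Big|.$$
For $\delta>0$, put $\zeta_j=\sup_\tau e^{-\delta|\tau|}z_j(u_\tau)/\tz_j$. By
unitarity, each $\zeta_j$ is finite, and $\zeta_j\ls1$ for $j\le2$. Lemma
\ref{loc}(iii) yields $\zeta_j\le C+C\delta^{-1}\sum_{i<j}\eta_i\zeta_i$. By
induction, $\zeta_j\le C\prod_{i<j}(1+C\eta_i/\delta)\le Ce^{C/\delta}$. Now
take $\delta=(1+|\tau|)^{-1/2}$.
\end{proof}

Let $\mathcal G$ be the Gevrey class of order $3/2$, defined by the local bounds
$|\partial^\alpha f|\le C^{|\alpha|+1}(\alpha!)^{3/2}$. It is an algebra,
contains cutoff functions, and is stable under real analytic substitutions. Its
compactly supported members satisfy
$|\widehat f(\xi)|\le Ce^{-c|\xi|^{2/3}}$, with constants depending only on the
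support and the Gevrey bounds; see \cite{ro}.

Fix $F\ge0$ in $\mathcal G$, supported in $[1/2,2]$, with
$\int_0^\fz F(t^2)^2\frac{dt}t=1$. Fix also a nonincreasing
$\varphi\in\mathcal G$ equal to $1$ on $(-\fz,1]$ and to $0$ on $[2,\fz)$. An
operator is {\it admissible at scale $t$} if it equals $(mF)(t^2L)$, where $m$
is holomorphic with $|m|\le1$ on
$$\Omega\equiv\{z:\ 1/4<|z|<4,\ |\arg z|<\pi/4\}.$$
Below, $\{G_t\}_{t>0}$ is any measurable family with $G_t$ admissible at scale
$t$. By the spectral theorem, $\phi\mapsto G_t\phi$ and
$\Phi\mapsto\int_0^\fz G_t\Phi_t\frac{dt}t$ are contractions between $L^2(\cx)$
and $T^2\equiv L^2(\cx\times(0,\fz),d\mu\frac{dt}t)$.

\begin{prop}\label{calc}
Operators admissible at scale $t$ are uniformly local at scale $t$. If $K=0$, so
is $\varphi(t^2L)$.
\end{prop}

\begin{proof}
The function $\Lambda(x,y)=\frac43\log(4^Ky/x)$ is analytic on $(0,\fz)^2$, and
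$\Lambda(h(\lambda),h(\lambda/4))=\lambda$ for $\lambda>0$. Let
$\beta\in\mathcal G$ have compact support in $(0,\fz)^2$ and equal $1$ on
$\{(h(\lambda),h(\lambda/4)):1/2\le\lambda\le2\}$. By Cauchy's estimates,
$\Gamma=\beta\cdot(mF)\circ\Lambda$ has Gevrey bounds independent of $m$.
Moreover, $\Gamma(h(\lambda),h(\lambda/4))=(mF)(\lambda)$ for all $\lambda\ge0$.
Hence
$$(mF)(t^2L)=\frac1{4\pi^2}\int_{\mathbb R^2}\widehat\Gamma(\xi)\,
e^{i\xi_1h(t^2L)}e^{i\xi_2h(t^2L/4)}\,d\xi,$$
and we apply Lemma \ref{group} twice. If $K=0$, write
$\varphi(\lambda)=\Gamma(e^{-\lambda})$ with
$\Gamma(x)=\varphi(-\log x)\varphi(x)$, and argue in one variable.
\end{proof}

For the next lemma, let $K=0$ and fix $B$. Put $S_0\equiv0$ and, for
$k\in\mathbb N$, $S_k\equiv\varphi(4^{-k}r_B^2L)$ and $P_k\equiv S_k-S_{k-1}$.
Then $P_k\ge0$, the $P_k$ sum strongly to the identity, and $P_kP_l=0$ when
$|k-l|\ge2$.

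\begin{lem}\label{rm}
Let $K=0$ and $u\in L^2(\cx)$. Suppose that one of the two sequences $z_j(u)$
and $(\sum_kz_j(P_ku)^2)^{1/2}$ is at most $\tz_j$ for all $j$. Then there is an
envelope $\Theta\gs\tz$ such that both are $\ls\Theta_j$.
\end{lem}

\begin{proof}
Either hypothesis gives $\|u\|\ls1$. For $I\subset\mathbb N$, let
$P_I=\sum_{k\in I}P_k$ and $I^+=\{k\in\mathbb N:\mathrm{dist}(k,I)\le1\}$. Let
$\Delta_s=[2^s,2^{s+1})\cap\mathbb N$ and
$$\sigma_{i,s}=\sup\Big(\sum_Iz_i(P_Iu)^2\Big)^{1/2},\qquad
\sigma_i=\Big(\sum_{s\ge0}\sigma_{i,s}^2\Big)^{1/2},$$
where the supremum is over families of disjoint intervals $I\subset\Delta_s$.
Then $(\sum_kz_i(P_ku)^2)^{1/2}\le\sigma_i\ls2^{in/2}$.

{\it Step 1.} Fix $j\ge3$ and let $Y$ be multiplication by
$[V(2^jB)/V(B)]^{1/2}\chi_j$. For $k\ge(2^s-2)_+$, Lemma \ref{loc}(iii) and
Proposition \ref{calc} give
\begin{equation}\label{Ns}
\|[Y,S_k]v\|\ls N_s(v)\equiv\eta_{j+2^s}z_{j-2}(v)+\tz_{j+2^s}\sum_{i<j}z_i(v).
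\end{equation}
For an interval $I\subset\Delta_s$, let $\nu(I)^2$ be the supremum of
$\sum_{I'}N_s(P_{I'}u)^2$ over families of disjoint subintervals of $I$. Then
$\nu^2$ is superadditive. Put $R=(\sum_s(s+1)^2\nu(\Delta_s)^2)^{1/2}$. Given
signs $\epsilon_k$, let
$$O_I=\sum_{l\in I}\ \sum_{k\notin\{l\}^+}\epsilon_kP_kYP_lu.$$
We claim that
\begin{equation}\label{O}
\|O_I\|\ls(s+1)\nu(I),\qquad\Big\|\sum_sO_{\Delta_s}\Big\|\ls R.
\end{equation}
For a dyadic interval $J\subsetneq\Delta_s$ with parent $\widehat J$, let
$\Sigma(J)=\widehat J^+\setminus J^+$. Let
$\Sigma(\Delta_s)=\mathbb N\setminus\Delta_s^+$. The sets $\Sigma(J)$ with
$J\ni l$ partition $\mathbb N\setminus\{l\}^+$, so
$$O_I=\sum_J\Big(\sum_{k\in\Sigma(J)}\epsilon_kP_k\Big)YP_{I\cap J}u.$$
Since $P_{\Sigma(J)}P_{I\cap J}=0$, the term indexed by $J$ has norm at most
$$\|[P_{\Sigma(J)},Y]P_{I\cap J}u\|\ls N_s(P_{I\cap J}u).$$
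The terms with $J\ne\Delta_s$ of one fixed length have spectral supports of
bounded overlap. There are $s$ such lengths, so all terms with $J\ne\Delta_s$
sum to a function of norm $\ls s\,\nu(I)$. Its spectral support lies in that of
$P_{\Delta_s^+}$, and these have bounded overlap in $s$. The remaining term has
norm $\ls\nu(I)$, and $\sum_s\nu(\Delta_s)\ls R$. This proves \eqref{O}.

{\it Step 2.} Let $g=(\sum_l\|YP_lu\|^2)^{1/2}$. With all signs positive, we
have $YP_Iu=O_I+\sum_{l\in I}P_{\{l\}^+}YP_lu$. Almost orthogonality and
\eqref{O} therefore give $\sigma_j+z_j(u)\ls g+R$. Next,
$$YP_ku=[Y,P_k]P_{\{k\}^+}u+P_kYu-P_kY(u-P_{\{k\}^+}u).$$
The square sum in $k$ of the first terms is $\ls R$, by \eqref{Ns}. The last
terms, multiplied by $\epsilon_k$, add up to $\sum_sO_{\Delta_s}$. Averaging
over the signs shows that their square sum is also $\ls R$. Thus
$g\ls\|Yu\|+R$. By hypothesis, $g$ or $\|Yu\|$ is $\ls\tz_j$. Estimating $R$ by
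Minkowski's inequality, we arrive at
\begin{equation}\label{rec}
\sigma_j+z_j(u)\ls\tz_j+\delta_j\sigma_{j-2}+\Theta_j[b^{(j)}],
\qquad b^{(j)}_s=\sum_{i<j}\sigma_{i,s}.
\end{equation}
Here $\delta_j=\sup_s(s+1)\eta_{j+2^s}\to0$, because $\eta_i\ls1/i$.

{\it Step 3.} We have $\sup_{\|b\|\le1}\sum_{j>m}\Theta_j[b]\to0$ as $m\to\fz$.
Otherwise, for some $\epsilon>0$ and every $q$, there would be unit vectors
$b^1,\dots,b^q$ whose envelopes have sum at least $\epsilon$ over disjoint
ranges of $j$. Their quadratic mean $b$ would then satisfy
$\sum_j\Theta_j[b]\ge\epsilon\sqrt q$, contradicting \eqref{dini}.

Sum \eqref{rec} over $m<j\le m'$, using $b^{(j)}\le b^{(m')}$ and
$\|b^{(m')}\|\le\sum_{i\le m'}\sigma_i$. For a large fixed $m$, we get
$\sum_{i\le m'}\sigma_i\le C+\frac12\sum_{i\le m'}\sigma_i$. Hence
$b=b^{(\fz)}+(1,0,0,\dots)$ satisfies $\|b\|\sim1$ and $\Theta[b]\gs\tz$. Since
$\Theta_{j-2}[b]\ls\Theta_j[b]$ and $\delta_j\to0$, induction in \eqref{rec}
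gives $\sigma_j+z_j(u)\ls\Theta_j[b]$. Normalizing $b$ finishes the proof of
Lemma \ref{rm}.
\end{proof}

We say that a function in $L^2(\cx)$ (resp. $T^2$) {\it lives on} $B$ if it
vanishes outside $B$ (resp. $B\times(0,r_B]$).

\begin{prop}\label{sq}
For each $\phi\in L^2(\cx)$ (resp. $\Phi\in T^2$) living on $B$, there is an
envelope $\Theta$ such that, for all $j\ge0$,
$$\Big(\int_0^{r_B}z_j(G_t\phi)^2\frac{dt}t\Big)^{1/2}\ls\Theta_j\|\phi\|,
\quad\text{resp.}\quad
z_j\Big(\int_0^{r_B}G_t\Phi_t\frac{dt}t\Big)\ls\Theta_j\|\Phi\|.$$
\end{prop}

\begin{proof}
Split $(0,r_B]$ into the intervals $I_l=(2^{-l-1}r_B,2^{-l}r_B]$. Let $K\ge1$.
For $j\le1$, use the spectral theorem. For $j\ge2$, Lemma \ref{loc}(i) gives the
factor $\tz_{j+l}$ on $I_l$. Summing the squares, or using the Cauchy-Schwarz
inequality, produces $\tz_j^*$.

Let $K=0$. For $t\in I_l$, we have $G_tP_k=0$ unless $|k-l|\le3$. Apply Lemma
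\ref{rm} to a multiple of $\phi$, and then Lemma \ref{loc}(ii) to $G_tP_k\phi$.
For $j\ge1$, the first quantity is
$\ls(\Theta_{j-1}+\tz_j\sum_i\Theta_i)\|\phi\|\ls\Theta_j\|\phi\|$, and $j=0$
follows from the spectral theorem. For the second, Lemma \ref{loc}(i) and (ii)
give $z_j(P_kG_t\Phi_t)\ls\tz_j\|\Phi_t\|$. So
$u=\int_0^{r_B}G_t\Phi_t\frac{dt}t$ satisfies
$(\sum_kz_j(P_ku)^2)^{1/2}\ls\tz_j\|\Phi\|$, and Lemma \ref{rm} applies again.
\end{proof}

\section{Orlicz-Hardy spaces and their duals}

For $\Phi\in T^2$, let
$$\mathcal A\Phi(x)\equiv\Big(\iint_{d(x,y)<t}|\Phi(y,t)|^2
\frac{d\mu(y)\,dt}{V(B(x,t))\,t}\Big)^{1/2}.$$
Put $Q_\psi f(\cdot,t)\equiv\psi(t^2L)f$ and
$\pi_\psi\Phi\equiv\int_0^\fz\psi(t^2L)\Phi_t\frac{dt}t$. The area functions
$\mathcal S_Lf$ and $\mathcal S_Pf$ are $\mathcal AQ_\psi f$ with
\begin{equation}\label{psi}
\psi(z)=ze^{-z}\quad\text{and}\quad\psi(z)=\sqrt ze^{-\sqrt z},
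\end{equation}
respectively. Let
$\|f\|_{L(\oz)}\equiv\inf\{\lambda>0:\int\oz(|f|/\lambda)\,d\mu\le1\}$, and let
$\mathcal R(L)$ be the range of $L$. As in \cite{jy}, $\ho$ is the completion of
$\{f\in\overline{\mathcal R(L)}:\mathcal S_Lf\in L(\oz)\}$ under
$\|f\|_{\ho}\equiv\|\mathcal S_Lf\|_{L(\oz)}$.

For $r\ge0$ and $u$ in $L^2(\cx)$ or $T^2$, define
$$\fb_r(u)\equiv\inf\Big\{\sum_i\fc(B_i,\|u_i\|):\ |u|\le\sum_i|u_i|,\
u_i\text{ lives on }B_i,\ r_{B_i}\ge r\Big\}$$
and $\|u\|_{(r)}\equiv\inf\{\lambda>0:\fb_r(u/\lambda)\le1\}$. The functional
$\fb_r$ is countably subadditive. Shrinking the $u_i$ and adjusting their
phases, we may assume $|u|=\sum_i|u_i|$ and $u=\sum_iu_i$ in $L^2$. By the lower
type, $\fb_r(u)$ is bounded, or tends to zero, exactly when $\|u\|_{(r)}$ does.
Lemma \ref{cost}(ii) gives
\begin{equation}\label{dil}
\fb_{2^lr}(4^{-Ml}u)\ls2^{-\kappa l}\fb_r(u)\qquad(l\ge0).
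\end{equation}
Thus the quasi-norms $\|\cdot\|_{(r)}$ with $r>0$ are mutually equivalent.

By \cite[Theorem 3.1]{jy}, if $\|\mathcal A\Phi\|_{L(\oz)}\le1$, then
$\Phi=\sum_i\Phi_i$ almost everywhere, with $\sum_i\fc(B_i,\|\Phi_i\|)\ls1$ and
$\Phi_i$ supported in the tent $\{(x,t):d(x,\cx\setminus B_i)\ge t\}$. If
$B_i\ne\cx$, then $\Phi_i$ lives on a ball of comparable measure. If $B_i=\cx$,
we cut $\Phi_i$ at rapidly increasing heights. Conversely, Jensen's inequality
gives $\int\oz(\mathcal A\Phi)\,d\mu\ls\fc(B,\|\Phi\|)$ when $\Phi$ lives on
$B$. Therefore
\begin{equation}\label{tent}
\|\mathcal A\Phi\|_{L(\oz)}\sim\|\Phi\|_{(0)}\qquad(\Phi\in T^2).
\end{equation}

\begin{lem}\label{main}
Let $\psi$ be as in \eqref{psi}, $\psi_M(z)\equiv z^Me^{-z}$ and $r>0$. Then

{\rm(i)} $\fb_r(\min\{1,(r/t)^{2M}\}G_t\phi)\ls\fb_r(\phi)$;

{\rm(ii)} $\fb_r(\int_0^\fz G_t\Phi_t\frac{dt}t)\ls\fb_r(\Phi)$;

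{\rm(iii)} $\fb_0(Q_\psi\pi_F\Phi)+\fb_0(Q_F\pi_{\psi_M}\Phi)\ls\fb_0(\Phi)$.
\end{lem}

\begin{proof}
By $L^2$-boundedness and subadditivity, we may assume that $\phi$ or $\Phi$
lives on one ball $B$, with $r_B\ge r$ in (i) and (ii). We must bound the left
sides by $C\fc(B,\|\phi\|)$ or $C\fc(B,\|\Phi\|)$.

For (ii), cut the function along the sets $U_j(B)$, and use Proposition \ref{sq}
and Lemma \ref{cost}(iii). The function in (i) is dominated by
$C\sum_{l\ge0}4^{-Ml}\one_{\{t\le2^lr_B\}}|G_t\phi|$. The same argument on
$2^lB$ bounds the contribution of the $l$th term by
$C\fc(2^lB,4^{-Ml}\|\phi\|)$. We sum these by Lemma \ref{cost}(ii).

Both functions in (iii) have the form
$\Psi_s=\int_0^\fz H_{s,t}\Phi_t\frac{dt}t$. For $l\in\mathbb Z$, let $\Psi^l$
be the part with $2^{l-1}<s/t\le2^l$, and let $\epsilon_l=\min\{2^l,4^{-Ml}\}$.
There, $H_{s,t}$ is $C\epsilon_l$ times an operator admissible at scale $t$ or
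$s$. Both scales are at most the radius of $B'=2^{l_+}B$. By Lemma \ref{loc}(i),
$$\Big(\int_0^\fz z_j^{B'}(\Psi^l_s)^2\frac{ds}s\Big)^{1/2}
\ls\epsilon_l\tz_j\|\Phi\|.$$
So $\fb_0(\Psi^l)\ls\fc(B',\epsilon_l\|\Phi\|)$. We sum over $l\ge0$ by Lemma
\ref{cost}(ii), and over $l<0$ by the lower type.
\end{proof}

\subsection{Decompositions into molecules}

\begin{defn}
A function $\beta=L^Mb$ is a {\it molecule} associated to $B$ if, for some
envelope $\Theta$,
$$z_j^B((r_B^2L)^kb)\le r_B^{2M}\Theta_j/w(B)\qquad(j\ge0,\ 0\le k\le M).$$
\end{defn}

\begin{thm}\label{tmol}
Let Assumptions {\rm(A)--(D)} hold. For $f\in\overline{\mathcal R(L)}$, the
quantities $\|\mathcal S_Lf\|_{L(\oz)}$, $\|\mathcal S_Pf\|_{L(\oz)}$,
$\|Q_Ff\|_{(0)}$ and
$$\inf\Big\{\lambda>0:\ \sum_iV(B_i)\,
\oz\Big(\frac{|\lambda_i|}{\lambda V(B_i)\rho(V(B_i))}\Big)\le1\Big\}$$
are equivalent. The infimum also runs over all expansions
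$f=\sum_i\lambda_i\beta_i$ in $L^2(\cx)$ with molecules $\beta_i$ associated to
$B_i$. When the displayed sum is finite, the expansion converges in $\ho$.
\end{thm}

\begin{proof}
On $\overline{\mathcal R(L)}$, we have $\pi_FQ_F=I$ and $\pi_{\psi_M}Q_\psi=cI$
with $c>0$. So Lemma \ref{main}(iii) and \eqref{tent} give the equivalence of
the first three quantities.

Let $\beta=L^Mb$ be a molecule and $r=r_B$. By Lemma \ref{cost}(iii), both
$\fb_r(\lambda\beta)$ and $\fb_r(\lambda r^{-2M}b)$ are
$\ls\fc(B,|\lambda|/w(B))$. For $t>r$, write
$F(t^2L)\beta=(r/t)^{2M}(z^MF)(t^2L)(r^{-2M}b)$. Lemma \ref{main}(i) then gives
$\fb_0(\lambda Q_F\beta)\ls\fc(B,|\lambda|/w(B))$. Summing yields one inequality
and the convergence in $\ho$.

Conversely, write $Q_Ff=\sum_i\Phi_i$ with $\Phi_i$ living on $B_i$, so that
$f=\sum_i\pi_F\Phi_i$ in $L^2(\cx)$. If $\Phi$ lives on $B$ and $r=r_B$, then
$\pi_F\Phi=L^Mb$, where
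$$(r^2L)^kb=r^{2M}\int_0^r(t/r)^{2M-2k}(z^{k-M}F)(t^2L)\Phi_t\frac{dt}t.$$
Any $M+1$ envelopes are dominated by a fixed multiple of a single one. Thus, by
Proposition \ref{sq}, $\pi_F\Phi$ is $Cw(B)\|\Phi\|$ times a molecule, which
gives the other inequality.
\end{proof}

\subsection{Dual spaces}

Let $D_r\equiv(I-e^{-r^2L})^M$ and
$\mathcal E\equiv\{\phi\in L^2(\cx):\|\phi\|_{(1)}<\fz\}$. Our space of test
functions is
$$\mathcal T_M\equiv\mathrm{span}\{D_r\phi:\ r>0,\ \phi\in\mathcal E\}.$$
Suppose that $g$ is a linear functional on $\mathcal T_M$ and that $g\circ D_r$
is continuous on $\mathcal E$ for each $r$. Then the identity
$g(D_r\phi)=\int\phi\,\overline{D_rg}\,d\mu$, for $\phi$ of bounded support,
defines $D_rg\in L^2_{\rm loc}(\cx)$.

\begin{defn}
Such a functional $g$ belongs to $\bmo$ if
$$\|g\|_{\bmo}\equiv\sup_B\frac1{\rho(V(B))}
\Big[\frac1{V(B)}\int_B|(I-e^{-r_B^2L})^Mg|^2\,d\mu\Big]^{1/2}<\fz.$$
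\end{defn}

\begin{thm}\label{tdual}
Let Assumptions {\rm(A)--(D)} hold. Then

{\rm(i)} $\|D_{r_B}\phi\|_{\ho}\ls w(B)\|\phi\|$ for all balls $B$ and
$\phi\in L^2(B)$;

{\rm(ii)} $\mathcal T_M\subset\ho$, and restriction to $\mathcal T_M$ is an
isomorphism of $(\ho)^*$ onto $\bmo$, with equivalent norms.
\end{thm}

\begin{proof}
The function $m_t(z)=(1-e^{-r^2z/t^2})^M$ is $O(\min\{1,(r/t)^{2M}\})$ on
$\Omega$. By Lemma \ref{main}(i) and Theorem \ref{tmol},
\begin{equation}\label{gen}
\|D_r\phi\|_{\ho}\ls\|\phi\|_{(r)}.
\end{equation}
This gives (i), and shows that restriction maps $(\ho)^*$ boundedly into $\bmo$.
For $t\le r$, the function $1/m_t$ is uniformly bounded on $\Omega$. So, if
$\Phi$ vanishes for $t>r$, then
\begin{equation}\label{fact}
\pi_F\Phi=D_rR_r\Phi,\qquad R_r\Phi\equiv\int_0^r(F/m_t)(t^2L)\Phi_t\frac{dt}t,
\end{equation}
and Lemma \ref{main}(ii) applies to $R_r$. In particular, the functions
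$\pi_F\Phi_i$ in the proof of Theorem \ref{tmol} lie in $\mathcal T_M$. Hence
$\mathcal T_M$ is dense, and restriction is injective.

Now let $\|g\|_{\bmo}\le1$. It remains to prove that
\begin{equation}\label{goal}
|g(f)|\ls\|f\|_{\ho}\qquad(f\in\mathcal T_M).
\end{equation}
In the definition of $\fb_r(\phi)$, we may take all radii equal to $r$, at the
cost of a constant factor; use $r$-partitions and Jensen's inequality. Lemma
\ref{cost}(i) and the continuity of $g\circ D_r$ then give, uniformly in $r$,
\begin{equation}\label{gr}
|g(D_r\phi)|\ls\|\phi\|_{(r)}.
\end{equation}

{\it Step 1.} Let $\Phi$ vanish for $t\notin[1/N,N]$ and $\|\Phi\|_{(0)}\le1$.
Write $\Phi=\sum_i\Phi_i$, where $|\Phi|=\sum_i|\Phi_i|$, $\Phi_i\ne0$ lives on
$B_i$, and $\sum_i\fc(B_i,\|\Phi_i\|)\ls1$. Each radius $r_i$ is at least $1/N$.
So $R_N\Phi=\sum_iR_N\Phi_i$ in $\mathcal E$, by Lemma \ref{main}(ii). Using
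\eqref{fact} with $r=N$ and then with $r=r_i$, we obtain
$\pi_F\Phi\in\mathcal T_M$ and
$$|g(\pi_F\Phi)|\le\sum_i|g(D_{r_i}R_{r_i}\Phi_i)|
\ls\sum_i\|\Phi_i\|_{(r_i)}\le\sum_iw(B_i)\|\Phi_i\|\ls1.$$

{\it Step 2.} Let
$\mathcal E_0=\{\phi\in\overline{\mathcal R(L)}:\|Q_F\phi\|_{(1)}<\fz\}$ and
$\Pi_N=\pi_F\one_{[1/N,N]}Q_F$. By Lemma \ref{main}(ii) and dominated
convergence, $\mathcal E_0\subset\mathcal E$, and $\Pi_N\phi\to\phi$ in
$\mathcal E$ for $\phi\in\mathcal E_0$. The operator $\Pi_N$ commutes with each
$D_r$. So, for $f$ in the span of the spaces $D_r\mathcal E_0$, Step 1 gives
$|g(f)|=\lim_N|g(\Pi_Nf)|\ls\|Q_Ff\|_{(0)}$. This is \eqref{goal} for such $f$.

{\it Step 3.} Let $\phi\in\mathcal E$, $r>0$, $l\in\mathbb N$ and $s=2^lr$. The
Vandermonde system
$$\sum_{i=1}^Ma_ii^{2k}=4^{-lk}\qquad(M\le k<2M)$$
has a solution with $|a_i|\ls4^{-Ml}$. By Taylor's formula,
$$q(z)=1-(1-e^{-r^2z})^{-M}\sum_{i=1}^Ma_i(1-e^{-i^2s^2z})^M$$
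is $O(\min\{1,|z|^M\})$ for $|\arg z|<\pi/4$. Hence $q(L)\phi\in\mathcal E_0$,
by Lemma \ref{main}(i). We have $D_r\phi=D_rq(L)\phi+f_l$ with
$f_l=\sum_ia_iD_{is}\phi$. By \eqref{gen}, \eqref{gr} and \eqref{dil},
$$\|f_l\|_{\ho}+|g(f_l)|\ls4^{-Ml}\|\phi\|_{(2^lMr)}\to0\qquad(l\to\fz).$$
Applying this to each summand of $f\in\mathcal T_M$, we deduce \eqref{goal} from
Step 2. This finishes the proof of Theorem \ref{tdual}.
\end{proof}

\begin{rem}
(i) Under \eqref{dg}, we may take $\tz_j=2^{-\delta j}$ with $\delta$ large, and
then \eqref{dini} holds. So Theorem \ref{tdual} recovers the duality of
\cite[Theorem 4.1]{jy}, with the same formula for the norm.

(ii) The Carleson measure expression for the norm also persists. For $g\in\bmo$,
let $(t^2L)^Me^{-t^2L}g$ be the function which represents
$\Phi\mapsto g(\pi_{\psi_M}\Phi)$ on each $B\times(0,r_B]$. Lemma
\ref{main}(iii), the identity $\pi_{\psi_M}Q_\psi=cI$ and Lemma \ref{cost}(i)
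give
$$\|g\|_{\bmo}\sim\sup_B\frac1{w(B)}
\Big(\int_0^{r_B}\!\!\int_B|(t^2L)^Me^{-t^2L}g|^2\frac{d\mu\,dt}t\Big)^{1/2}.$$
\end{rem}

\section{Necessity of Assumption (D)}

In this section, $\cx=\rn$ with Lebesgue measure and the maximum norm, so that
balls are cubes. Put $K'\equiv\max\{K,1\}$.

\begin{lem}\label{geo}
If $y_k>0$ and $\sum_{i\ge k}y_i\le Cy_k$ for all $k\in\mathbb Z$, then
$y_{k+l}\le C(1-1/C)^ly_k$ for $l\ge0$.
\end{lem}

\begin{proof}
The tails $Y_k=\sum_{i\ge k}y_i$ satisfy $Y_{k+1}\le(1-1/C)Y_k$.
\end{proof}

\begin{thm}\label{tnec}
Let $\tz$ be a gauge of order $\gamma<2K'$. There is an operator $L$ in
$L^2(\rn)$ satisfying Assumptions {\rm(A)} and {\rm(B)} with the following
properties, for every $\oz$ as in Assumption {\rm(C)} and every
$M\in\mathbb N$.

{\rm(i)} The two conclusions of Theorem \ref{tdual} hold together if and only if
Assumption {\rm(D)} holds.

{\rm(ii)} Conclusion {\rm(ii)} of Theorem \ref{tdual} alone implies \eqref{M},
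and also \eqref{dini} with $\tz$ in place of $\Theta$.

\noindent An operator with property {\rm(ii)} exists also when $\gamma=2K'$.
\end{thm}

\begin{proof}
We take for $L$ a direct sum of countably many blocks, placed in pairwise
disjoint cubes, and $L=0$ elsewhere. It suffices to check Assumption (B)
uniformly for the blocks. Each block is built around a cube $B$ of radius
$r\in2^{\mathbb Z}$, and we include one block for each choice of the parameters.
Write $U_j=U_j(B)$.

Let $\vartheta(\lambda)=\tz_{\lfloor\log_2\lambda\rfloor}$ for $\lambda\ge1$,
and $k_s(d)=\vartheta(1+d/s)(s+d)^{-n}$. Then
\begin{equation}\label{ks}
k_s(d)\ls\max\{1,s/t\}^\gamma k_t(d)\qquad(d\ge t).
\end{equation}
By the Hilbert-Schmidt bound, an operator of norm $\ls1$ whose kernel is
$\ls k_t(|x-y|)$ for $|x-y|\ge t$ is local at scale $t$.

\medskip{\it First type.} Split $B$ into sets $E_l$, $l\ge1$, of positive
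measure, and let $L$ be multiplication by $(2^lr)^{-2}$ on $E_l$. This block
even satisfies \eqref{dg}. Let $\phi_l=|E_l|^{-1/2}\one_{E_l}$. Using
$t\in(2^{l+1}r,2^{l+2}r)$, we see that
$\mathcal S_Lf\gs|2^lB|^{-1/2}|\langle f,\phi_l\rangle|$ on $U_l$. By Lemma
\ref{cost}(i), the functions $\sum_{l\le J}w(2^lB)\phi_l$ are bounded in
$(\ho)^*$. The duality therefore gives
$$\sum_{l\ge1}4^{-2Ml}w(2^lB)^2\ls w(B)^2.$$
Apply Lemma \ref{geo} to $y_k=4^{-2Mk}2^{kn}\rho(2^{kn})^2$. We find
$q<\frac{2M}n+\frac12$ such that $\oz^{-1}(u)\ls\lambda^q\oz^{-1}(u/\lambda)$
for $u>0$ and $\lambda\ge1$. So $\oz$ has lower type $1/q$, and \eqref{M}
follows.

\medskip{\it Second type.} For $J\in\mathbb N$, let
$v=|B|^{-1/2}\sum_{j=0}^J2^{-jn}\tz_j\one_{U_j}$, so that
$\|v\|\sim\|v\|_{L^2(B)}\sim1$. On $2^JB$, let $L=r^{-2}P$, where $P$ is the
orthogonal projection onto $\mathbb Cv$. The kernel of $P$ is $\ls k_r(|x-y|)$,
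and $h(t^2L)=h(0)I+c(t)P$ with $|c(t)|\ls\min\{1,(t/r)^{2K'}\}$. So Assumption
(B) follows from \eqref{ks}, even if $\gamma=2K'$.

Using $t\in(r,2r)$, we get $\mathcal S_Lf\gs|\langle f,v\rangle|\,v$. Thus $v$
has norm $\ls1/\|v\|_{L(\oz)}$ in $(\ho)^*$, while $\|v\|_{\bmo}\gs1/w(B)$. The
duality forces $\|v\|_{L(\oz)}\ls w(B)$, that is,
\begin{equation}\label{test}
\sum_{j\le J}2^{jn}\oz(2^{-jn}\tz_js)\ls\oz(s),\qquad s=\oz^{-1}(1/|B|).
\end{equation}
Consecutive values of $s$ have bounded ratio, so \eqref{test} holds for all
$s>0$. This proves (ii). It also proves (i) when $\sum_j\tz_j=\fz$, since both
sides of the equivalence then fail. Otherwise we add the following blocks.

\medskip{\it Third type: construction.} The parameters are $r$, $J\in\mathbb N$,
$N\in2^{\mathbb N}$ and $a\in2^{-\mathbb N}$. Put $t_k=2^{-k}r$. Divide $2^JB$
into cubic cells of side $\epsilon$, where $r/\epsilon$ is an integer and
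$(\epsilon/t_N)^{2K'-\gamma}\le1/N$. Cut each cell into $N$ equal slabs, and let
$E_k$, $0\le k<N$, be the union of the $k$th slabs. Let $L_0$ be multiplication
by $\lambda_k$ on $E_k$, where $\lambda_0=0$ and $\lambda_k=t_k^{-2}$ for
$k\ge1$.

Identify $\mathcal H_j=\mathrm{span}\{\one_{U_j\cap E_k}\}_k$ isometrically with
$\mathbb C^N$, with basis $e_0,\dots,e_{N-1}$. Let
$\mathcal H=\bigoplus_{j=0}^J\mathcal H_j$. If $u\in\mathcal H_j$ and $E$ is a
union of cells, then
\begin{equation}\label{cell}
\|u\|_{L^2(E)}^2=\|u\|^2\,|E\cap U_j|/|U_j|.
\end{equation}
For arbitrary $E$, the left side is at most $N$ times the right side.

We define matrices $A_j$ and projections $\Pi_k$, $1\le k<N$, on $\mathbb C^N$.
\begin{itemize}
\item If $K\ge1$, let $A_j\xi=\xi_0\sum_{1\le k<N}\tz_{j+k}e_k$, and let $\Pi_k$
project onto $\mathbb Ce_k$.
\item If $K=0$, let $A_je_0=0$ and $A_j=\tz_{j+2^{s+1}}H_s$ on
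$\ell^2(\Delta_s)$, where $\Delta_s=[2^s,2^{s+1})\cap\mathbb N$. Here $H_s$ has
zero diagonal and entries $1/|k-l|$ elsewhere. Let $\Pi_k$ project onto the
coordinates $\ge k$.
\end{itemize}
In both cases, $\|A_j\|\ls1$ and $\|[A_j,\Pi_k]\|\ls\tz_{j+k}$. For $K=0$, this
follows from $\|H_s\|\ls s$ and Hilbert's inequality. We let $\Pi_k$ act on
every $\mathcal H_j$.

Put $\alpha_j=a2^{-jn/2}A_j$. Let $Z_j$ be the skew-adjoint operator whose only
nonzero blocks are $\alpha_j:\mathcal H_0\to\mathcal H_j$ and
$-\alpha_j^*:\mathcal H_j\to\mathcal H_0$. Finally, set
$$W=e^{Z_1}\cdots e^{Z_J},\qquad L=WL_0W^*,$$
where $W=I$ on $\mathcal H^\perp$.

\medskip{\it Third type: Assumption {\rm(B)}.} We have
$$R_k\equiv W\Pi_kW^*-\Pi_k=\sum_{j=1}^JW_{<j}
\Big(\int_0^1e^{\sigma Z_j}[Z_j,\Pi_k]e^{-\sigma Z_j}d\sigma\Big)W_{<j}^*,$$
where $W_{<j}=e^{Z_1}\cdots e^{Z_{j-1}}$. The integral acts on
$\mathcal H_0\oplus\mathcal H_j$ with norm $\ls2^{-jn/2}\tz_{j+k}$. Its $(0,0)$
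block has norm $\ls2^{-jn}\tz_{j+k}$, since that of $[Z_j,\Pi_k]$ vanishes. The
unitary $W_{<j}$ is the identity on $\mathcal H_j$ and maps $\mathcal H_0$ into
$\bigoplus_{i<j}\mathcal H_i$. So the $(i,i')$ block of the $j$th summand
vanishes unless $i,i'\le j$, and has norm
$\ls\tz_{j+k}|2^jB|^{-1}(|U_i||U_{i'}|)^{1/2}$. Sum in $j$ and use \eqref{cell}.
For unions of cells $E$ and $E'$, this gives
$$\|\one_ER_k\one_{E'}\|\ls
\Big(\int_E\int_{E'}k_{t_k}(|x-y|)^2\,dy\,dx\Big)^{1/2}.$$
For arbitrary sets, the same holds with an extra factor $N$.

Now $h(t^2L)=h(t^2L_0)+\sum_kc_k(t)R_k$, where $c_k(t)=h(t^2\lambda_k)$ if
$K\ge1$, and $c_k(t)=h(t^2\lambda_k)-h(t^2\lambda_{k-1})$ if $K=0$. In both
cases, $\sum_k|c_k(t)|\ls1$ and $|c_k(t)|\le(t/t_k)^{2K'}$. Therefore
$\sum_k|c_k(t)|\max\{1,t_k/t\}^\gamma$ is $\ls1$ for all $t$, and is $\ls1/N$
for $t\le\epsilon$. For $t>\epsilon$, we may enlarge a ball $B'$ of radius $t$
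and the sets $C_j(B')$, $j\ge4$, to unions of cells. Since $h(t^2L_0)$ is a
multiplication operator, \eqref{ks} gives Assumption (B).

\medskip{\it Third type: the lower bound.} Let
$m_t=t^2L_0e^{-t^2L_0}(I-e^{-r^2L_0})^M$, and let $\|\cdot\|_*$ be the norm of
$L^2((\epsilon,r),\frac{dt}t;\mathcal H)$. Then $\|m_t\xi\|_*\ls\|\xi\|$ on
$\mathbb C^N$, with equivalence if $\xi_0=0$. Let $p_j$ be the projection onto
$\mathcal H_j$. We have $\|W-I\|\ls a$, and only the factor $e^{Z_j}$ of $W$
moves $\mathcal H_j$. Hence, for $1\le j\le J$,
$$p_jW=p_j+\alpha_jp_0+O(a\|\alpha_j\|),\qquad
p_jW^*=p_j-\alpha_jp_0+O(a\|\alpha_j\|).$$
For $\phi\in\mathcal H_0$, the function
$u_t=t^2Le^{-t^2L}D_r\phi=Wm_tW^*\phi$ therefore satisfies
\begin{equation}\label{first}
\|p_ju_t-[\alpha_j,m_t]\phi\|_*\ls a\|\alpha_j\|\,\|\phi\|.
\end{equation}

If $K\ge1$, take $\phi=e_0$. Then $m_t\phi=0$ and
$\|[\alpha_j,m_t]\phi\|_*\sim\|\alpha_j\|$. For a small fixed $a$, we get
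\begin{equation}\label{low}
\|p_ju_t\|_*\gs2^{-jn/2}\Theta'_j,
\end{equation}
with $\Theta'_j=(\sum_{1\le k<N}\tz_{j+k}^2)^{1/2}$.

If $K=0$, let $v_s=2^{-s/2}\sum_{k\in\Delta_s}e_k$. Then
$\|m_tH_sv_s\|_*\sim\|H_sv_s\|\sim s$. The columns of $H_s$ have bounded
$\ell^2$ norms, and the diagonal entries $m_t(k)\ge0$ have bounded sum. Thus
$$\|H_sm_tv_s\|_*^2\ls2^{-s}\int_0^\fz\sum_{k\in\Delta_s}m_t(k)\frac{dt}t\ls1.$$
So $\|[H_s,m_t]v_s\|_*\gs s$ for $s\ge s_0$, with $s_0$ fixed. All our operators
respect the splitting into the spaces $\ell^2(\Delta_s)$, so \eqref{first} holds
on each of them separately. Take $\phi=\sum_sb_sv_s$, where $\|b\|\le1$ and
$s_0\le s<\log_2N$. For a small fixed $a$, we obtain \eqref{low} with
$\Theta'_j=(\sum_ss^2b_s^2\tz_{j+2^{s+1}}^2)^{1/2}$.

By \eqref{cell} and \eqref{low},
$\mathcal S_L(D_r\phi)\gs|B|^{-1/2}2^{-jn}\Theta'_j$ on $U_j$ for $1\le j\le J$.
Since $\Theta_0'\ls\Theta_1'$, conclusion (i) of Theorem \ref{tdual} gives
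\eqref{test} with $\Theta'$ in place of $\tz$. Let $J,N\to\fz$. Every envelope
is $\ls\tz+\Theta'$ for one of the limiting sequences $\Theta'$. Together with
(ii), this yields Assumption (D). The converse is Theorem \ref{tdual}, which
finishes the proof of Theorem \ref{tnec}.
\end{proof}

\begin{rem}
Theorem \ref{tnec} concerns the class of all operators with a given gauge. A
particular operator may do better. For instance, Poisson bounds allow $M=1$ for
$H^1_L(\rn)$; see \cite{dy}.
\end{rem}

\section{Applications}

In this section, $n\in\mathbb N$. We say that {\it the duality always holds} if
Theorem \ref{tdual}(ii) is true for every $\cx$ satisfying \eqref{doub} and
every $L$ satisfying Assumptions (A) and (B).

\begin{cor}
Let $\oz(t)=t^p$ with $p\in(0,1]$, and let $\tz$ have order $\gamma<2K'$. The
duality always holds if and only if $M>\frac n2(\frac1p-\frac12)$ and the
relevant one of \eqref{c1}, \eqref{c2} and \eqref{c3} is satisfied. Sufficiency
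needs no restriction on $\gamma$.
\end{cor}

\begin{proof}
Let $p<1$. Since $\tz_{j+2^s}\le2^{-s/2}\tz_j^*$, every envelope is $\ls\tz^*$.
Also $(\tz_j^*)^p\le\sum_{k\ge j}\tz_k^p$. So \eqref{c1} implies \eqref{dini},
and it is necessary by Theorem \ref{tnec}(ii).

Let $p=1$. By the Hahn-Banach theorem, conclusion (ii) of Theorem \ref{tdual}
implies conclusion (i). So we only need to rewrite \eqref{dini}, which now reads
$\sup_\Theta\sum_j\Theta_j<\fz$. For $K\ge1$, this is \eqref{c2}. For $K=0$, put
$\tau_s=\sum_{j\ge2^s}\tz_j$. By monotonicity, \eqref{c3} is equivalent to
$\{2^m\tau_{2^m\pm1}\}_m\in\ell^2$, with either sign. Grouping the indices with
$2^m\le s+1<2^{m+1}$, we get
$$\sum_j\Theta_j[b]\ls\|b\|\Big(\sum_m4^m\tau_{2^m-1}^2\Big)^{1/2}.$$
Conversely, $\Theta_j[b]\ge2^mb_{2^m}\tz_{2j}$ for $2^{2^m}\le j<2^{2^{m+1}}$.
So \eqref{dini} gives $\{2^m(\tau_{2^m+1}-\tau_{2^{m+1}+1})\}_m\in\ell^2$.
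Telescoping and Young's inequality then give $\{2^m\tau_{2^m+1}\}_m\in\ell^2$.
\end{proof}

We next show that some restriction on $\gamma$ in Theorem \ref{tnec} is
unavoidable. A related dichotomy for Markov semigroups with two-sided kernel
bounds is due to Grigor'yan and Kumagai \cite{gk}. The Phragm\'en-Lindel\"of
argument below is in the spirit of Coulhon and Sikora \cite{cs}.

\begin{prop}\label{rigid}
If Assumptions {\rm(A)} and {\rm(B)} hold with $K=0$ and $4^j\tz_j\to0$, then
$L$ satisfies \eqref{dg}.
\end{prop}

\begin{proof}
By Lemma \ref{schur}, $\|\one_{E_2}e^{-t^2L}\one_{E_1}\|=o(R^{-2})$ as
$R\to\fz$, uniformly for $d(E_1,E_2)\ge Rt$. Let
$$J_t=(I+t^2L)^{-1}=\int_0^\fz e^{-s}e^{-st^2L}\,ds,$$
and let $\nu(R)$ be the supremum of $\|\one_{E_2}J_t\one_{E_1}\|$ over all $t$
and all such sets. By dominated convergence, $R^2\nu(R)\to0$. We claim that, if
$0<a<R/2$ and $\Lambda(R-2a)\ge R$, then
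\begin{equation}\label{boot}
\nu(R)\le\Lambda^2\big[\nu(\Lambda(R-2a))+3\nu(a)^2\big].
\end{equation}
Let $\chi$ be the indicator of $\{d(\cdot,E_1)\ge Rt/2\}$, and put
$Z=[\chi,J_{t/\Lambda}]$ and $W=\Lambda^{-2}I+(1-\Lambda^{-2})J_t$. Both $Z$ and
$W$ are contractions, and $WJ_{t/\Lambda}=J_t$. It follows that
$WZW=\Lambda^{-2}[\chi,J_t]$, so
$$\one_{E_2}J_t\one_{E_1}=\Lambda^2\one_{E_2}WZW\one_{E_1}.$$
Let $E_i'$ be the $at$-neighborhood of $E_i$. Then
$\|\one_{E_2'}Z\one_{E_1'}\|\le\nu(\Lambda(R-2a))$. The operators
$Z\one_{E_i'}$ and $\one_{\cx\setminus E_i'}W\one_{E_i}$ have norm at most
$\nu(a)$. Splitting $Z$ into four pieces along $E_1'$ and $E_2'$ proves
\eqref{boot}.

Put $e(R)=R^2\nu(R)$. With $a=R^{7/8}$ and $\Lambda(R-2a)=R^{3/2}$, we get, for
large $R$,
$$e(R)\le(1-2R^{-1/8})^{-2}\big[e(R^{3/2})+CR^{-1/2}\big].$$
Iterating and using $e(R)\to0$, we find $e(R)\ls R^{-1/2}$. So
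$\widetilde\nu(R)=\sup_{\lambda\ge1}\lambda^{5/2}\nu(\lambda R)$ is finite and
tends to zero. For $0<\sigma\le1/2$, take $a=(1-\sigma)R/2$ and
$\Lambda=4\sigma^{-5}$ in \eqref{boot}. Since
$\Lambda^2(\Lambda\sigma)^{-5/2}=1/2$, the first term can be absorbed, and
$$\widetilde\nu(R)\le96\,\sigma^{-10}\,\widetilde\nu((1-\sigma)R/2)^2.$$
Let $R_{k+1}=2R_k/(1-2^{-k-1})$, so that $R_k\le2^{k+2}R_0$. The numbers
$y_k=96\cdot2^{10(k+2)}\widetilde\nu(R_k)$ satisfy $y_{k+1}\le y_k^2$. Choosing
$R_0$ with $y_0<1$, we obtain $\nu(R)\ls e^{-cR}$.

Take unit vectors $f_i\in L^2(E_i)$. Put $T=c\,d(E_1,E_2)$ and
$u(\tau)=\langle\cos(\tau\sqrt L)f_1,f_2\rangle$. The Laplace transform of $u$
is $\lambda^{-1}\langle J_{1/\lambda}f_1,f_2\rangle$, which is
$O(e^{-\lambda T})$ as $\lambda\to+\fz$. So the entire function
$\int_0^Te^{\lambda(T-\tau)}u(\tau)\,d\tau$, which has exponential type, is
bounded on the positive axis and on the closed left half-plane. By the
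Phragm\'en-Lindel\"of theorem it is constant, and hence zero. Thus $u=0$ on
$[0,T)$, and
$$|\langle e^{-tL}f_1,f_2\rangle|
\le(\pi t)^{-1/2}\int_T^\fz e^{-\tau^2/(4t)}d\tau\le e^{-T^2/(4t)}.$$
This is \eqref{dg}.
\end{proof}

\begin{cor}\label{cpol}
Let $K=0$, $\tz_j=2^{-\delta j}$ with $\delta>0$, and let $\oz$ satisfy
Assumption {\rm(C)}. The duality always holds if and only if
$$M>\frac n2\Big(\frac1{p_\oz^-}-\frac12\Big)\quad\text{and}\quad
\delta>\min\Big\{2,\ n\Big(\frac1{p_\oz^-}-1\Big)\Big\}.$$
\end{cor}

\begin{proof}
Here all envelopes are $\ls\tz$, so $\delta>n(1/p_\oz^--1)$ implies
\eqref{dini}. If $\delta>2$, Proposition \ref{rigid} lets us replace $\delta$ by
any larger number. This proves sufficiency.

The blocks of the first type show that \eqref{M} is necessary for every
$\delta$. If $\delta\le2$, Theorem \ref{tnec}(ii) shows that
$y_k=2^{kn}\oz(2^{-k(n+\delta)})$ satisfies the hypothesis of Lemma \ref{geo}.
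Hence $p_\oz^->n/(n+\delta)$.
\end{proof}

\begin{rem}
The case $K\ge1$ covers fractional powers for every $\oz$. Let $L_0$ satisfy
Assumption (A) and \eqref{dg}, and let $L=L_0^\alpha$ with $0<\alpha<1$. Give
$\cx$ the metric $d^\alpha$, whose doubling exponent is $n/\alpha$. Then
$h(t^2L)=G(t^{1/\alpha}\sqrt{L_0})$, where $G(\tau)=h(|\tau|^{2\alpha})$ has
$\lfloor2\alpha K\rfloor$ integrable derivatives. By finite propagation speed
for $L_0$ \cite[Theorem 3.4]{cs} and Fourier inversion, Assumption (B) holds for
any given gauge once $K$ is large. So Theorems \ref{tmol} and \ref{tdual} apply
to $L_0^\alpha$ whenever $M>\frac n{2\alpha}(\frac1{p_\oz^-}-\frac12)$, with no
kernel bounds and no restriction on $p_\oz^-$.
\end{rem}

\end{document}
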